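\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
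\newcommand{\rP}{\mathrm{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cRHom}{R\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}

\title{Absorption of ordinary double points via spinor modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14D06, 13C14}
\keywords{Absorption of singularities, ordinary double point, spinor bundle, semiorthogonal decomposition}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Shinder on categorical absorption of ordinary double points, with the original hypotheses and conclusions. The proof compares $\Ext$-groups on a nodal variety and on its blowup directly, using Serre vanishing and the tautological sequences of spinor bundles. It requires no categorical resolution, no localization theorem, and no spherical objects.
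\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The bounded derived category~$\Db(X)$ of a singular proper variety is not proper, because the structure sheaf of a singular point has self-extensions in arbitrarily high degrees. Kuznetsov and Shinder~\cite{KS} showed that this defect can sometimes be confined to a very small semiorthogonal component, which may even disappear when~$X$ is smoothed. We recall their terminology.

\begin{definition}
A triangulated subcategory~$\cP \subset \Db(X)$ \emph{absorbs singularities} of~$X$ if it is admissible and the categories~${}^\perp\cP$ and~$\cP^\perp$ are smooth and proper.

A \emph{smoothing} of~$X$ is a flat projective morphism~$f \colon \cX \to B$ from a smooth variety to a smooth pointed curve~$(B,o)$, smooth over~$B \setminus \{o\}$, with central fiber~$\iota \colon X \hookrightarrow \cX$. An absorbing subcategory~$\cP$ provides a \emph{universal deformation absorption} if~$\langle \iota_*\cP \rangle$ is admissible in~$\Db(\cX)$ for every smoothing.
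\end{definition}

For nodal varieties the absorbing subcategories are built from the following pieces.

\begin{definition}
Let~$q \ge 1$ and~$p \ge 0$. A \emph{$\PP^{\infty,q}$-object} is an object~$\rP \in \Db(X)$ whose algebra~$\Ext^\bullet(\rP,\rP)$ is a polynomial ring~$\kk[\theta]$ with~$\deg\theta = q$. The \emph{categorical ordinary double point of degree~$p$} is the derived category~$\Db(\sA_p)$ of dg-modules with finite-dimensional total cohomology over~$\sA_p = \kk[\epsilon]/\epsilon^2$, where~$\deg\epsilon = -p$ and the differential is zero.
\end{definition}

By a \emph{node}, or ordinary double point, we mean an isolated hypersurface singularity whose blowup has as exceptional divisor a smooth quadric~$E$ with conormal bundle~$\cO_E(1)$. If the node has odd dimension, $E$ carries two spinor bundles, and~$\cS \mapsto \cS'$ exchanges them. If the node has even dimension, there is one spinor bundle, and we put~$\cS' = \cS$. The purpose of this paper is to give a simple proof of the main theorem of~\cite{KS}.

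\begin{theorem}[{\cite[Theorem~6.1]{KS}}]
\label{thm:main}
Let~$\kk$ be an algebraically closed field, $\operatorname{char}\kk \ne 2$, and let~$X$ be a proper variety over~$\kk$ of dimension~$n \ge 2$ whose singular locus consists of nodes~$x_1,\dots,x_r$. Denote by~$\pi \colon \tX \to X$ their blowup and by~$\eta_j \colon E_j \hookrightarrow \tX$ the exceptional divisors. Let~$p \in \{0,1\}$ be the parity of~$n$, and put~$q = p + 1$. Suppose that~$\cE_1,\dots,\cE_r \in \Db(\tX)$ is an exceptional collection with
\begin{equation}
\label{eq:hyp}
\eta_i^*\cE_i \cong \cS_i \ \text{ or } \ \cS'_i(1),
\qquad
\eta_j^*\cE_i \cong V_{i,j} \otimes \cO_{E_j} \quad \text{for } j \ne i,
\end{equation}
where~$\cS_i$ is a spinor bundle on~$E_i$ and~$V_{i,j} \in \Db(\kk)$. Set~$\rP_i \coloneqq \pi_*\cE_i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every~$\rP_i$ is a $\PP^{\infty,q}$-object. The subcategory~$\cP_i \coloneqq \langle \rP_i \rangle$ is admissible in~$\Db(X)$ and equivalent to~$\Db(\sA_p)$.
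\item The sequence~$\cP_1,\dots,\cP_r$ is semiorthogonal, and~$\cP \coloneqq \langle \cP_1,\dots,\cP_r \rangle$ absorbs singularities of~$X$. Both~${}^\perp\cP$ and~$\cP^\perp$ are equivalent to admissible subcategories of~$\Db(\tX)$.
\item For~$n$ odd and~$X$ projective, $\cP$ provides a universal deformation absorption.
\end{enumerate}
\end{theorem}

By base change, part~(iii) yields a smooth and proper family of categories. We include the short deduction.

\begin{corollary}[{cf.~\cite[Theorem~1.5]{KS}}]
\label{cor:family}
In the situation of Theorem~\textup{\ref{thm:main}(iii)}, let~$\cX \to B$ be a smoothing. Then~$\cD \coloneqq {}^\perp\langle \iota_*\cP \rangle \subset \Db(\cX)$ is $B$-linear, smooth and proper over~$B$, and has fibers~$\cD_o = {}^\perp\cP$ and~$\cD_b = \Db(\cX_b)$ for~$b \ne o$.
\end{corollary}

The original proof of Theorem~\ref{thm:main} draws on most of Sections~2--5 of~\cite{KS}. It first shows that~$\pi_*$ is a Verdier localization, by combining a theorem of Efimov~\cite[Theorem~8.22]{Ef} with an argument in algebraic K-theory. Next, a Lefschetz decomposition of the quadrics gives a crepant categorical resolution, whose kernel is generated by spherical objects (see also~\cite{CGLMMPS}). Each of these, together with the corresponding~$\cE_i$, generates the derived category of a graded Kronecker quiver. Finally, the quotient of that category is identified with~$\Db(\sA_p)$ by means of homotopy colimits. Kalck and Pavic~\cite{KP} have recently extended this method to other cone singularities.

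We use none of these steps. The idea is that the natural morphism
\[
\pi_*\cRHom(\cE_i,\cE_j) \longrightarrow \cRHom(\rP_i,\rP_j)
\]
is invertible away from the nodes, so its cone can be found over the local rings. The stalk~$Q$ of~$\rP_i$ at~$x_i$ is a module, and lifting the tautological sequences of spinor bundles from the quadric produces a $q$-periodic free resolution of~$Q$. This resolution does three things.
\begin{itemize}
\item It shows that the cone vanishes for~$i \ne j$, and for~$i = j$ has one-dimensional cohomology in degrees~$q, 2q, \dots$ and no other. This computes~$\Ext^\bullet(\rP_i,\rP_j)$.
\item It shows that~$\theta$ has a perfect cone. Admissibility then follows from the fact that~$\kk[\theta]$ is a principal ideal domain.
\item It shows that~$Q$ generates the residue field. Hence~${}^\perp\cP$ consists of perfect complexes, and~$\pi^*$ embeds it into~$\Db(\tX)$.
\end{itemize}

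The closest earlier argument is that of Kawamata~\cite[Sections~5 and~6]{Kaw}, who constructed a related decomposition for projective threefolds with one nonfactorial node in characteristic zero. Two ideas are taken from there: to compute global $\Ext$-groups from local ones, and to deduce perfectness of the orthogonal from a generation property at the singular point. His local input comes from Kn\"orrer periodicity and from an analytic comparison with the quadric cone, neither of which is needed here. For nodal quadrics, the $\Ext$-algebras of spinor sheaves were also computed by Fietz~\cite{Fi} through Clifford algebras. Our derivation of~(iii) from~(i) and~(ii) is the one in~\cite{KS}, which is already short. We do not reprove the other results of~\cite{KS}, such as the crepant localization (Theorem~5.8 there) or the deformation of $\PP^{\infty,1}$-objects (Theorem~1.9 there).

Section~\ref{sec:local} contains the local computation and Section~\ref{sec:admissible} the admissibility criterion. Theorem~\ref{thm:main} and Corollary~\ref{cor:family} are proved in Section~\ref{sec:global}.

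\subsubsection*{Notation}
The field~$\kk$ and the numbers~$n$, $p$, $q$ are as in Theorem~\ref{thm:main}. Pullbacks, pushforwards, and tensor products are derived. We write~$\langle F \rangle$ for the triangulated subcategory generated by~$F$, and~$\thick(F)$ for its closure under direct summands.

\section{Spinor modules over a node}
\label{sec:local}

In this section~$R$ is the local ring of a node of dimension~$n$ and~$Y \to \Spec R$ is the blowup of the closed point. We denote by~$\eta \colon E \hookrightarrow Y$ the exceptional quadric and by~$U = Y \setminus E$ the punctured spectrum. The line bundle~$\cO_Y(1) \coloneqq \cO_Y(-E)$ is ample and restricts to~$\cO_E(1)$. We abbreviate~$\Gamma = \rH^0(Y,-)$.

\subsection{Bundles on the quadric}

We need three standard properties of spinor bundles~$\cS$, $\cT$ on~$E$; see~\cite[Section~2]{Ot} and~\cite[Section~4]{Kap}, and also~\cite{La} for positive characteristic.
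\begin{enumerate}[label=(S\arabic*)]
\item $\rH^\bullet(E,\cS) = 0$, $\Ext^\bullet(\cS,\cS) = \kk$, and~$\Ext^\bullet(\cS,\cT) = 0$ if~$\cS \not\cong \cT$.
\item $\cS^\vee(-1)$ is a spinor bundle.
\item There is an exact sequence~$0 \to \cS' \to \cO_E^{\oplus 2N} \to \cS(1) \to 0$, where~$N$ is the rank of~$\cS$.
\end{enumerate}
Call a vector bundle~$W$ on~$E$ \emph{good} if~$\rH^0(E,W(-1)) = 0$ and~$\rH^{>0}(E,W(m)) = 0$ for all~$m \ge 0$.

\begin{lemma}
\label{lem:good}
For any spinor bundles~$\cS$ and~$\cT$, the bundles~$\cO_E$, $\cS$, $\cS(1)$, and~$\cS^\vee \otimes \cT$ are good.
\end{lemma}

\begin{proof}
The bundle~$\cO_E$ is good because~$E$ is a quadric of positive dimension. Suppose that~$W$ is good and~$\rH^{>0}(E,W \otimes \cT) = 0$ for every spinor bundle~$\cT$. By~(S3) we have exact sequences
\[
0 \longrightarrow W \otimes \cT'(m) \longrightarrow W(m)^{\oplus 2N} \longrightarrow W \otimes \cT(m+1) \longrightarrow 0.
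\]
They show that all~$W \otimes \cT$ are good: take~$m = -1$ for the first condition, and use induction on~$m \ge 0$ for the second. By~(S1) this applies to~$W = \cO_E$, so spinor bundles are good. Since they have no sections, their twists by~$\cO_E(1)$ are good too. In particular, $\cS^\vee$ is good by~(S2), and by~(S1) the same argument applies to~$W = \cS^\vee$.
\end{proof}

\subsection{Lifting to the blowup}

Every nonempty closed subset of~$Y$ meets~$E$, because~$Y$ is proper over a local ring. Nakayama's lemma therefore has the following consequences. If~$\cV \in \Db(Y)$ and~$\eta^*\cV$ is zero, or concentrated in degrees~$\le 0$, or a vector bundle, then so is~$\cV$. A morphism of vector bundles which is surjective or bijective on~$E$ is so on~$Y$.

The next lemma is of a familiar kind; compare~\cite[Lemma~6.3]{KS} and~\cite[Lemma~2.5]{KKS}.

\begin{lemma}
\label{lem:lift}
Let~$\cV \in \Db(Y)$.
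\begin{enumerate}[label=\textup{(\roman*)}]
\item If~$\eta^*\cV$ is concentrated in degrees~$\le 0$ and~$\rH^{>0}(E,\eta^*\cV(m)) = 0$ for all~$m \ge 1$, then the restriction~$\rH^a(Y,\cV) \to \rH^a(E,\eta^*\cV)$ is surjective for~$a = 0$ and bijective for~$a > 0$.
\item If~$\eta^*\cV$ is a good vector bundle, then~$\rH^{>0}(Y,\cV) = 0$ and~$\Gamma(\cV) = \rH^0(U,\cV)$.
\item If~$\eta^*\cV$ is a direct sum of shifts of~$\cO_E$, then~$\cV \in \langle \cO_Y \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the triangles
\begin{equation}
\label{eq:twist}
\cV(m+1) \longrightarrow \cV(m) \longrightarrow \eta_*\eta^*\cV(m).
\end{equation}

(i) Since~$\cV$ is concentrated in degrees~$\le 0$, Serre vanishing gives~$\rH^{>0}(Y,\cV(m)) = 0$ for~$m \gg 0$. By~\eqref{eq:twist} and descending induction this holds for~$m = 1$. Now apply~\eqref{eq:twist} with~$m = 0$.

(ii) The vanishing follows from~(i). For~$m \le -1$ the bundle~$\eta^*\cV(m)$ embeds into~$\eta^*\cV(-1)$, so it has no sections. By~\eqref{eq:twist}, all the inclusions~$\Gamma(\cV) \subset \Gamma(\cV(E)) \subset \Gamma(\cV(2E)) \subset \cdots$ are equalities. The union of this chain is~$\rH^0(U,\cV)$.

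(iii) We use induction on the number of summands. If there are none, $\cV = 0$. Otherwise, shift~$\cV$ so that the top cohomology of~$\eta^*\cV$ is in degree~$0$. By~(i), the inclusion of a summand~$\cO_E \to \eta^*\cV$ lifts to a morphism~$\cO_Y \to \cV$. The restriction of its cone has one summand fewer.
\end{proof}

As~$R$ has depth~$n \ge 2$, we have~$\rH^0(U,\cO_U) = R$. Hence part~(ii) gives
\begin{equation}
\label{eq:rational}
\RG(\cO_Y) = R.
\end{equation}

\begin{corollary}
\label{cor:hom}
Let~$\cV$, $\cW$ be vector bundles on~$Y$ such that~$\eta^*(\cV^\vee \otimes \cW)$ is good. Then~$\Ext^{>0}_Y(\cV,\cW) = 0$, and~$\Gamma \colon \Hom_Y(\cV,\cW) \to \Hom_R(\Gamma(\cV),\Gamma(\cW))$ is bijective.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:lift}(ii) gives the vanishing and shows that the composition
\[
\Hom_Y(\cV,\cW) \longrightarrow \Hom_R(\Gamma(\cV),\Gamma(\cW)) \longrightarrow \Hom_U(\cV|_U,\cW|_U)
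\]
is bijective. The second arrow is injective because~$\Gamma(\cW)$ is torsion free. So both arrows are bijective.
\end{proof}

\subsection{The periodic resolution}

Let~$\cG$ be a vector bundle on~$Y$ such that~$\cS \coloneqq \eta^*\cG$ is a spinor bundle. We call~$Q \coloneqq \rH^0(U,\cG)$ a \emph{spinor module}. By Lemmas~\ref{lem:good} and~\ref{lem:lift}(ii),
\begin{equation}
\label{eq:q}
\RG(\cG) = \RG(\cG(1)) = Q.
\end{equation}
The properties below are known from the theory of Cohen--Macaulay modules over hypersurfaces; compare~\cite{Kn,BEH} for~(i) and~(ii), and~\cite{Ta} for~(iii). We obtain them directly from~(S3).

\begin{proposition}
\label{prop:local}
Let~$Q$ be a spinor module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an exact sequence~$0 \to Q \to R^{\oplus 2N} \to \dots \to R^{\oplus 2N} \to Q \to 0$ with~$q$ free terms.
\item For~$m \ge 1$ we have~$\Ext^m_R(Q,R) = 0$, while~$\Ext^m_R(Q,Q)$ is~$\kk$ if~$q$ divides~$m$ and zero otherwise.
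\item The residue field~$\kk$ belongs to~$\thick(Q) \subset \Db(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:lift}(i), the surjection~$\cO_E^{\oplus 2N} \to \cS(1)$ in~(S3) lifts to a morphism~$\cO_Y^{\oplus 2N} \to \cG(1)$. The lift is surjective, and its kernel is a vector bundle restricting to~$\cS'$. Starting from~$\cG_0 = \cG$ and iterating, we obtain exact sequences
\begin{equation}
\label{eq:syzygy}
0 \longrightarrow \cG_m \longrightarrow \cO_Y^{\oplus 2N} \longrightarrow \cG_{m-1}(1) \longrightarrow 0,
\qquad m \ge 1.
\end{equation}
Here~$\eta^*\cG_m$ is a spinor bundle, isomorphic to~$\cS$ exactly when~$q$ divides~$m$. Put~$Q_m \coloneqq \Gamma(\cG_m)$. By~\eqref{eq:rational} and~\eqref{eq:q}, taking cohomology gives exact sequences
\begin{equation}
\label{eq:syzygy-r}
0 \longrightarrow Q_m \longrightarrow R^{\oplus 2N} \longrightarrow Q_{m-1} \longrightarrow 0.
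\end{equation}
Lemma~\ref{lem:lift}(i) for~$\cG^\vee \otimes \cG_q$ lifts an isomorphism~$\eta^*\cG \cong \eta^*\cG_q$ to an isomorphism~$\cG \cong \cG_q$. Thus~$Q_q \cong Q$, and it remains to splice the first~$q$ sequences~\eqref{eq:syzygy-r}.

(ii) By~(i), the modules~$\Ext^m_R(Q,R)$, $m \ge 1$, are periodic in~$m$. They vanish for~$m > n$ because~$R$ is Gorenstein, so they all vanish. Next,
\begin{align*}
\Ext^m_R(Q,Q)
&\cong \Coker\big(\Hom_R(R^{\oplus 2N},Q) \to \Hom_R(Q_m,Q)\big)\\
&\cong \Coker\big(\Hom_Y(\cO_Y^{\oplus 2N},\cG) \to \Hom_Y(\cG_m,\cG)\big)\\
&\cong \Ext^1_Y(\cG_{m-1}(1),\cG)\\
&\cong \Ext^1_E(\eta^*\cG_{m-1}(1),\cS)\\
&\cong \Hom_E(\eta^*\cG_m,\cS).
\end{align*}
The first isomorphism comes from~\eqref{eq:syzygy-r}, the second from Corollary~\ref{cor:hom}, and the third from~\eqref{eq:syzygy} and~$\rH^1(Y,\cG) = 0$. The fourth is Lemma~\ref{lem:lift}(i) for~$\cV = \cG_{m-1}^\vee \otimes \cG(-1)$, which applies because~$\eta^*\cV(1)$ is good. The fifth follows from the restriction of~\eqref{eq:syzygy} to~$E$ and~$\rH^\bullet(E,\cS) = 0$. By~(S1), the last space is as claimed.

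(iii) Write~$R$ as the quotient of a regular local ring by an equation of order two. Choose regular parameters~$z_0,\dots,z_n$ so that~$z_0^2$ occurs in the quadratic part of the equation. Then
\[
\bar R \coloneqq R/(z_1,\dots,z_n) \cong \kk[z_0]/z_0^2,
\]
and~$z_1,\dots,z_n$ is a regular sequence in the Cohen--Macaulay ring~$R$. The modules~$\Tor^R_m(Q,\bar R)$, $m \ge 1$, are periodic and vanish for~$m > n$, so they all vanish. Therefore the Koszul complex of~$Q$ resolves~$\bar Q \coloneqq Q/(z_1,\dots,z_n)Q$, and~$\bar Q \in \langle Q \rangle$.

If~$\bar Q$ were free over~$\bar R$, the complex~$Q \otimes_R \kk \cong \bar Q \otimes_{\bar R} \kk$ would be bounded. Then~$Q$ would have finite projective dimension, contrary to~(ii). A finite module over~$\kk[z_0]/z_0^2$ which is not free has~$\kk$ as a direct summand, so~$\kk \in \thick(Q)$.
\end{proof}

\section{Admissibility of $\PP^\infty$-objects}
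\label{sec:admissible}

In this section we show that a $\PP^{\infty,q}$-object generates an admissible categorical ordinary double point as soon as~$\theta$ has a perfect cone. The statement is a form of~\cite[Lemma~2.10]{KS}. Our proof uses the standard device of realizing a two-term free resolution over~$\kk[\theta]$ by two cones; compare~\cite{KYZ}.

\begin{proposition}
\label{prop:admissible}
Let~$X$ be a proper Gorenstein variety, and let~$\rP \in \Db(X)$ be a $\PP^{\infty,q}$-object. Suppose that in the triangle~$\rM \to \rP \xrightarrow{\theta} \rP[q]$ the object~$\rM$ is perfect. Then~$\langle \rP \rangle$ is admissible in~$\Db(X)$ and equivalent to~$\Db(\sA_p)$.
\end{proposition}

\begin{proof}
Let~$F \in \Db(X)$. The graded $\kk[\theta]$-module~$h(F) \coloneqq \Ext^\bullet(\rP,F)$ is bounded below, and~$h(F)/\theta h(F)$ embeds into the finite-dimensional space~$\Ext^\bullet(\rM,F)$. Hence~$h(F)$ is finitely generated.

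Homogeneous generators define a morphism~$C_0 \to F$ which is surjective on~$h$, where~$C_0$ is a finite sum of shifts of~$\rP$. Let~$F'$ be its cone. Up to a shift, $h(F')$ is a graded submodule of the free module~$h(C_0)$, so it has a finite homogeneous basis. The basis defines a morphism~$C_1 \to F'$ which is bijective on~$h$, where~$C_1$ is again a finite sum of shifts of~$\rP$. Its cone~$F''$ lies in~$\langle \rP \rangle^\perp$, and the cone of~$F \to F''$ lies in~$\langle \rP \rangle$ by the octahedral axiom. Thus~$\langle \rP \rangle$ is right admissible.

Left admissibility is proved in the same way, with the module~$\Ext^\bullet(F,\rP)$ and with the arrows reversed. Here one needs~$\Ext^\bullet(F,\rM)$ to be finite-dimensional. This holds because~$\cRHom(F,\rM) \cong \cRHom(F,\cO_X) \otimes \rM$ is bounded on a Gorenstein variety.

The last claim is Koszul duality. By~\cite[Theorem~3.8]{Kel}, an idempotent complete dg-enhanced triangulated category thickly generated by an object~$T$ is equivalent to~$\Dp(\RHom(T,T))$. If~$\Ext^\bullet(T,T) = \kk[\theta]$, any cocycle representing~$\theta$ defines a quasi-isomorphism~$\kk[\theta] \to \RHom(T,T)$, so the category is~$\Dp(\kk[\theta])$. This applies to~$\langle \rP \rangle$, which is idempotent complete since it is admissible in~$\Db(X)$.

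It also applies to~$\Db(\sA_p)$ with~$T = \kk$. Indeed, $\kk$ generates this category, as one sees by truncating, and~$\Ext^{<0}(\kk,\kk) = 0$. The triangle~$\sA_p \to \kk \xrightarrow{\theta} \kk[q]$ shows that~$\theta$ acts injectively on~$\Ext^\bullet(\kk,\kk)$ with cokernel spanned by the identity. Hence~$\Ext^\bullet(\kk,\kk) = \kk[\theta]$.
\end{proof}

\section{Absorption for nodal varieties}
\label{sec:global}

In this section we return to the setting of Theorem~\ref{thm:main}. Note that~$X$ is Gorenstein, and that~$\pi_*\cO_{\tX} \cong \cO_X$ by~\eqref{eq:rational}.

\subsection{Comparison of Ext-groups}

The following result uses~\eqref{eq:hyp}, but not the exceptionality of the collection.

\begin{proposition}
\label{prop:compare}
The object~$\rP_i$ is perfect on~$X \setminus \{x_i\}$, and its stalk at~$x_i$ is a spinor module~$Q$ over~$R = \cO_{X,x_i}$. For~$j \ne i$ we have~$\Ext^\bullet(\rP_i,\rP_j) \cong \Ext^\bullet(\cE_i,\cE_j)$. Moreover, there is a distinguished triangle
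\begin{equation}
\label{eq:compare}
\RHom(\cE_i,\cE_i) \longrightarrow \RHom(\rP_i,\rP_i) \longrightarrow \tau_{\ge 1}\RHom_R(Q,Q),
\end{equation}
whose second arrow is localization at~$x_i$ followed by truncation.
\end{proposition}

\begin{proof}
Fix a node~$x_l$ and use the notation of Section~\ref{sec:local} for it. By~\eqref{eq:hyp}, $\cL \coloneqq \cE_l|_Y$ is a vector bundle of the form~$\cG$ or~$\cG(1)$, where~$\eta^*\cG$ is a spinor bundle. By~\eqref{eq:q}, the stalk~$\RG(\cL)$ of~$\rP_l$ at~$x_l$ is a spinor module~$Q$. For~$i \ne l$, Lemma~\ref{lem:lift}(iii) gives~$\cE_i|_Y \in \langle \cO_Y \rangle$, so the stalk of~$\rP_i$ at~$x_l$ lies in~$\langle R \rangle$. This proves the first sentence.

Now let~$i$, $j$ be arbitrary, and consider the natural morphism
\[
c_{ij} \colon \pi_*\cRHom(\cE_i,\cE_j) \longrightarrow \cRHom(\rP_i,\rP_j).
\]
It is an isomorphism away from the nodes. On the cohomology of the stalks at~$x_l$ it induces the map
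\begin{equation}
\label{eq:stalk}
\RG \colon \Ext^\bullet_Y(\cV,\cW) \longrightarrow \Ext^\bullet_R(\RG(\cV),\RG(\cW))
\end{equation}
for~$\cV = \cE_i|_Y$ and~$\cW = \cE_j|_Y$.

We first examine~\eqref{eq:stalk} for~$\cV,\cW \in \{\cO_Y,\cL\}$. In all four cases~$\eta^*(\cV^\vee \otimes \cW)$ is good, by Lemma~\ref{lem:good} and~(S2). By Corollary~\ref{cor:hom}, the source of~\eqref{eq:stalk} is concentrated in degree~$0$, and the map is bijective in that degree. By Proposition~\ref{prop:local}(ii), the target is also concentrated in degree~$0$ unless~$\cV = \cW = \cL$. So~\eqref{eq:stalk} is bijective in the other three cases, and by the five lemma it remains so when~$\cO_Y$ is replaced by arbitrary objects of~$\langle \cO_Y \rangle$.

Thus~$c_{ij}$ is an isomorphism at~$x_l$ unless~$i = j = l$. The cone of~$c_{ii}$ is supported at~$x_i$, with stalk~$\tau_{\ge 1}\RHom_R(Q,Q)$. Taking derived global sections finishes the proof.
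\end{proof}

\subsection{Proof of the theorem}

We use three general facts about admissible subcategories.
\begin{itemize}
\item A semiorthogonal sequence of admissible subcategories generates an admissible subcategory~\cite[Section~1]{BK}.
\item The two orthogonals of an admissible subcategory are equivalent, compatibly with dg-enhancements, since both are equivalent to the quotient.
\item A right admissible subcategory of the derived category of a smooth proper variety is admissible, smooth, and proper; see~\cite[Section~2]{BK}, \cite[Section~3.1]{BV}, and~\cite[Section~3]{Or}.
\end{itemize}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
(i) Fix~$i$, and let~$R$ and~$Q$ be as in Proposition~\ref{prop:compare}. Since~$\cE_i$ is exceptional, \eqref{eq:compare} shows that~$\Ext^{<0}(\rP_i,\rP_i) = 0$, that~$\Hom(\rP_i,\rP_i) = \kk$, and that localization gives isomorphisms
\[
\Ext^m(\rP_i,\rP_i) \cong \Ext^m_R(Q,Q), \qquad m \ge 1.
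\]
By Proposition~\ref{prop:local}(ii), the algebra~$\Ext^\bullet(\rP_i,\rP_i)$ is one-dimensional in degrees~$0,q,2q,\dots$ and zero in the other degrees. In particular, $\rP_i$ is not perfect.

Let~$\theta \colon \rP_i \to \rP_i[q]$ be the morphism whose stalk is the Yoneda class of the sequence in Proposition~\ref{prop:local}(i). Its cone is perfect at~$x_i$, where it is the complex formed by the free terms of that sequence. It is perfect elsewhere because~$\rP_i$ is. By the octahedral axiom, every power of~$\theta$ has a perfect cone. No power can vanish, for otherwise~$\rP_i$ would be a summand of a perfect complex. Hence~$\Ext^\bullet(\rP_i,\rP_i) = \kk[\theta]$, and Proposition~\ref{prop:admissible} gives the rest of~(i).

(ii) For~$i > j$, Proposition~\ref{prop:compare} gives~$\Ext^\bullet(\rP_i,\rP_j) \cong \Ext^\bullet(\cE_i,\cE_j) = 0$. So the~$\cP_i$ are semiorthogonal and~$\cP$ is admissible.

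We claim that every~$F \in {}^\perp\cP$ is perfect. It suffices to check this at each node~$x_i$. The complex~$\cRHom(F,\rP_i)$ is bounded on the smooth locus, so its cohomology sheaves of large degree are supported at the nodes. For~$m \gg 0$ the local-to-global spectral sequence therefore gives
\[
0 = \Ext^m(F,\rP_i) \cong \bigoplus_{j=1}^r \Ext^m_{\cO_{X,x_j}}\big(F_{x_j},(\rP_i)_{x_j}\big).
\]
In particular, $\Ext^m_R(F_{x_i},Q) = 0$ for~$m \gg 0$. The objects~$C \in \Db(R)$ with~$\Ext^m_R(F_{x_i},C) = 0$ for~$m \gg 0$ form a thick subcategory, which contains~$\kk$ by Proposition~\ref{prop:local}(iii). Hence the minimal free resolution of~$F_{x_i}$ is finite, as claimed.

Since~$\pi_*\cO_{\tX} \cong \cO_X$, the projection formula now shows that
\[
\pi^* \colon {}^\perp\cP \longrightarrow \Db(\tX)
\]
is fully faithful. It has a right adjoint, namely~$\pi_*$ followed by the projection onto the second component of~$\Db(X) = \langle \cP, {}^\perp\cP \rangle$. Its image is thus right admissible in~$\Db(\tX)$, hence admissible, smooth, and proper. As~$\cP^\perp \simeq {}^\perp\cP$, this proves~(ii).

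(iii) Let~$f \colon \cX \to B$ be a smoothing. The divisor~$X \subset \cX$ has trivial normal bundle, so every~$F \in \Db(X)$ fits into a triangle
\begin{equation}
\label{eq:divisor}
\iota^*\iota_*F \longrightarrow F \longrightarrow F[2].
\end{equation}
The first term is perfect because~$\cX$ is smooth. For~$F = \rP_i$ the second arrow is therefore nonzero, since~$\rP_i$ is not a summand of a perfect complex. As~$q = 2$, this arrow is a nonzero multiple of~$\theta$. It follows that
\[
\Ext^\bullet(\iota_*\rP_i,\iota_*\rP_j) \cong \Ext^\bullet(\iota^*\iota_*\rP_i,\rP_j)
\]
is~$\kk[\theta]/(\theta) = \kk$ for~$i = j$ and zero for~$i > j$. Thus~$\langle \iota_*\cP \rangle$ is generated by an exceptional collection. Its members are perfect with proper support, so they have finite-dimensional total $\Ext$-spaces to and from every object of~$\Db(\cX)$. Hence~$\langle \iota_*\cP \rangle$ is admissible.
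\end{proof}

\begin{remark}
The argument can be reversed: if objects~$\cE_i$ satisfy~\eqref{eq:hyp} and the~$\rP_i$ form a semiorthogonal sequence of $\PP^{\infty,q}$-objects, then~$\cE_1,\dots,\cE_r$ is an exceptional collection. Indeed, the second arrow of~\eqref{eq:compare} is bijective on cohomology of large degree, so no power of~$\theta$ localizes to zero. The arrow is then bijective in all positive degrees, which forces~$\Ext^\bullet(\cE_i,\cE_i) = \kk$. Semiorthogonality follows from Proposition~\ref{prop:compare}.
\end{remark}

\subsection{The family over the base of a smoothing}

We recall two results of Kuznetsov. Let~$f \colon \cX \to B$ be a smoothing, and let~$\Db(\cX) = \langle \cA,\cD \rangle$ be a decomposition whose components are admissible and $B$-linear, that is, stable under tensoring with~$f^*\Dp(B)$. Then for every closed point~$b \in B$ there is a decomposition~$\Db(\cX_b) = \langle \cA_b,\cD_b \rangle$, and the pushforward to~$\cX$ takes~$\cA_b$ into~$\cA$ and~$\cD_b$ into~$\cD$~\cite[Theorem~5.6]{K11}. If all the~$\cD_b$ consist of perfect complexes and are smooth and proper, then~$\cD$ is smooth and proper over~$B$~\cite[Theorem~2.10]{K21}. The finiteness of cohomological amplitude required in these theorems is automatic, because~$\cX$ is smooth and quasiprojective~\cite[Proposition~2.5]{K08}.

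\begin{proof}[Proof of Corollary~\textup{\ref{cor:family}}]
Put~$\cA \coloneqq \langle \iota_*\cP \rangle$. For~$G \in \Dp(B)$ the object~$\iota_*\rP_i \otimes f^*G$ is a sum of shifts of~$\iota_*\rP_i$. So~$\cA$ is $B$-linear, and hence so is~$\cD = {}^\perp\cA$. The category~$\cD$ is right admissible because~$\cA$ is admissible. It is left admissible because~$\cD = (\cA \otimes \omega_{\cX}^{-1})^\perp$ by Serre duality.

Pushforward from a fiber kills no nonzero object. Therefore an object of~$\Db(\cX_b)$ lies in~$\cA_b$ or~$\cD_b$ exactly when its pushforward lies in~$\cA$ or~$\cD$, respectively. For~$b \ne o$ this gives~$\cD_b = \Db(\cX_b)$, since~$\cA$ is supported on~$X$. For~$b = o$ it gives~$\cP \subset \cA_o$, hence~$\cD_o \subset {}^\perp\cP$. Conversely, if~$F \in {}^\perp\cP$, then~\eqref{eq:divisor} shows that
\[
\Ext^\bullet(\iota_*F,\iota_*\rP_i) \cong \Ext^\bullet(\iota^*\iota_*F,\rP_i) = 0
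\]
for all~$i$, so~$F \in \cD_o$. Thus~$\cD_o = {}^\perp\cP$. By Theorem~\ref{thm:main}(ii) and its proof, all the fibers of~$\cD$ are smooth and proper and consist of perfect complexes. Hence~$\cD$ is smooth and proper over~$B$.
\end{proof}

\end{document}
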